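\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\con}{\mathrm{Con}}
\newcommand{\inc}{\mathrm{Inc}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\EA}{\mathrm{EA}}

\title{The Surprise Examination and\\ Chaitin's Theorem in the Finite Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The conjectured finite form of G\"odel's second incompleteness theorem says that no theory has polynomial-length proofs of the bounded consistency of all consistent theories. Equivalently, there is no optimal propositional proof system. We prove that this conjecture is equivalent to the finite form of Chaitin's theorem: for every consistent theory there is an $L$ such that, for no string $x$, does the theory have polynomial-length proofs of the bounded consistency of the axiom ``$K(x)>L$''. The proof rests on an unconditional result, obtained by scheduling a surprise examination: for large $L$, any one such axiom gives polylogarithmic-length proofs of the bounded consistency of a given consistent theory, for infinitely many bounds.

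We also give a worst-case to average-case reduction. If $\mathrm{UE}\not\subseteq\mathrm{coNE}$ then, at infinitely many lengths, almost all of the corresponding tautologies are hard at once, in every propositional proof system.
\end{abstract}

There are two classical sources of true statements that a theory cannot prove. G\"odel's is the consistency of the theory. Chaitin's~\cite{Chaitin} is a statement ``$K(x)>L$'', where the Kolmogorov complexity $K(x)$ is the length of a shortest program that prints the string $x$, and $L$ is a large constant. G\"odel's statement has to be tailored to the theory, whereas Chaitin's can be produced by tossing coins. Kritchman and Raz~\cite{KR} derived G\"odel's theorem from Chaitin's, by a counting argument modeled on the surprise examination paradox. In this paper we ask whether the two theorems remain connected when {\em unprovable} is replaced by {\em having no short proof}.

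\section*{The Second Incompleteness Theorem in the Finite Domain}

Let $B$ be a fixed finite axiomatization of Buss's weak arithmetic $S^1_2$~\cite{Buss}. For a theory\footnote{A {\em theory} is a set of arithmetical axioms that includes $B$ and is given by a clocked polynomial-time algorithm. Theories such as ZFC can be treated through the usual translation of arithmetic. A proof is a sequence of formulas in a Hilbert calculus, its length is counted in bits, and numerals are binary. We follow the conventions of~\cite{Pudlak17}.} $U$, let $\con_U(n)$ state that $U$ has no proof of a contradiction of length at most $n$. A theory $S$ {\em simulates} $U$ if the sentences $\con_U(n)$ have $S$-proofs of length polynomial in $n$.

Friedman and Pudl\'ak proved that for every consistent $S$ there is an $\epsilon>0$ such that $S$-proofs of $\con_S(n)$ have length at least $n^\epsilon$. However, Pudl\'ak also showed that the usual theories simulate themselves~\cite{Pudlak86,Pudlak17}. What is expected to survive of G\"odel's theorem is the following.

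\begin{quote}
{\bf The finite G\"odel conjecture~\cite{Pudlak86}:} every consistent theory fails to simulate some consistent theory.
\end{quote}

Kraj\'\i\v{c}ek and Pudl\'ak~\cite{KP} proved that this holds if and only if there is no {\em optimal} propositional proof system, that is, no system whose proofs are at most polynomially longer than those of any other. In particular, the conjecture implies $\mathrm{NP}\neq\mathrm{coNP}$.

Suppose that the conjecture is true. What must we add to $S$ in order to get a theory that $S$ does not simulate? This question is raised in~\cite{Pudlak17}. An arbitrary unprovable truth is not enough, as was shown by Hrube\v{s} (see~\cite{Pudlak17}) and by Freund and Pakhomov~\cite{FP}. Pudl\'ak suggested the consistency of $S$, but this has not been derived from the conjecture. Khaniki~\cite{Khaniki} asked whether the conjecture yields any computable answer, and Egidy~\cite{Egidy} constructed an oracle relative to which it does not. The closest positive result is due to Monroe~\cite{Monroe26}: it is enough to add exponentiation together with the exact value of a large Busy Beaver number. That axiom works because it implies the consistency of every consistent theory with a short description.

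\section*{Chaitin's Theorem in the Finite Domain}

Write $T+[K(x)>L]$ for the theory $T$ with ``$K(x)>L$'' as an additional axiom, and put
\[
\inc_T(x,L,n)\;\equiv\;\con_{T+[K(x)>L]}(n).
\]
In effect, this says that $T$ has no proof of length $n$ that $x$ is compressible. Let $\tau_T(x,L,n)$ be the polynomial-size propositional formula, given by Cook's reduction, that is a tautology exactly when $\inc_T(x,L,n)$ is true. We omit the subscript when $T=B$.

Monroe proposed Kolmogorov random strings as a source of hard tautologies~\cite{Monroe22}. His conjecture {\em Strong KH}~\cite{Monroe26} says that a sound, finitely axiomatized, sequential theory $S$ does not simulate its extension by a true axiom ``$K(x)\geq |x|-d\log|x|$'', where $d$ is fixed and $x$ is long enough. His {\em Density KH} asks for this only for a fraction of the strings that tends to $1$. Each of these implies the finite G\"odel conjecture. We prove the converse.

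Our first theorem needs no hypothesis. We denote by $\lg n$ the number of binary digits of $n$.

\begin{quote}
{\bf Theorem 1.} Let $U$ be a consistent theory and let $H$ be an infinite recursively enumerable set of integers. There are integers $L_0$ and $c$ such that, for every $L\geq L_0$ and every string $x$, infinitely many $n\in H$ satisfy both of the following:
\begin{enumerate}
\item[(a)] $B+[K(x)>L]$ has a proof of $\con_U(n)$ of length at most $(\lg n)^c$.
\item[(b)] $B$ has a proof of $\inc(x,L,n^c)\rightarrow\con_U(n)$ of length at most $(\lg n)^c$.
\end{enumerate}
\end{quote}

For example, suppose that ZFC is consistent. Record a long sequence of coin tosses, and assume as an axiom that it cannot be compressed to half its length. Then, for infinitely many $n$, very weak arithmetic proves that ZFC has no contradiction of length $n$, by a proof that is exponentially shorter than $n$.

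\begin{quote}
{\bf Theorem 2.} For a consistent theory $S$, the following are equivalent:
\begin{enumerate}
\item[(i)] $S$ fails to simulate some consistent theory.
\item[(ii)] There is an $L_0$ such that $S$ does not simulate $B+[K(x)>L]$ for any $L\geq L_0$ and any string $x$.
\end{enumerate}
Hence, there is no optimal proof system if and only if every consistent theory satisfies (ii). In that case, for every propositional proof system $P$ there is an $L_0$ such that, for all $L\geq L_0$ and all $x$, the sequence $\tau(x,L,n)$, $n=1,2,\ldots$, has no polynomial-length $P$-proofs.
\end{quote}

A contradiction in $B+[K(x)>L]$ is also a contradiction in $S+[K(x)>L]$, so (ii) applies to the latter theories as well. Thus Strong KH and Density KH are both equivalent to the nonexistence of an optimal proof system.\footnote{We define $K$ by one of the usual universal machines. The properties that we need are listed in the formal proof.} We will also determine the least possible $L$, up to an additive constant.

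In Theorem 2, the values of $n$ at which the formulas are hard depend on $x$. Under a worst-case hypothesis about complexity classes, almost all strings are hard at the same time. Recall that NE is nondeterministic time $2^{O(m)}$ on inputs of length $m$. The classes UE and UP are the versions of NE and NP in which every input has at most one witness.

\begin{quote}
{\bf Theorem 3.} Let $t(m)$ be $m^a$ or $2^{am}$, where $a\geq1$ is an integer. Let $R(z,w)$ be a polynomial-time relation that holds only if $|w|=t(|z|)$. Let $\pi$ be the sentence ``for every $z$ there is at most one $w$ with $R(z,w)$''. Assume that $\pi$ is true, and that $A=\{z:\exists w\,R(z,w)\}$ is not in coNE.

Then there are integers $c$ and $e$ with the following property. For every sound theory $T$ that proves $\pi$, every propositional proof system $P$ and every $k$, there are infinitely many $m$ such that, for all but a $2^{-m}$ fraction of the strings $x$ of length $2cm$, the formula $\tau_T(x,cm,t(m)^e)$ is a tautology with no $P$-proof of length at most $2^{km}$.
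\end{quote}

These formulas have size polynomial in $t(m)$. The lower bound is therefore superpolynomial if $\mathrm{UE}\not\subseteq\mathrm{coNE}$, and exponential in a power of the size if $\mathrm{UP}\not\subseteq\mathrm{coNE}$. The first hypothesis is close to necessary. The set of strings $x$ for which the formula is a tautology is in coNE, so the conclusion implies $\mathrm{NE}\neq\mathrm{coNE}$.

Random tautologies that are hard for all proof systems have been obtained before from average-case hypotheses, such as Rudich's demi-bits~\cite{Rudich,RWZ}. For algorithms rather than proofs, Hirahara~\cite{Hirahara} derived average-case hardness from exponential worst-case hardness of UP.

Three limits should be stated. We prove no unconditional superpolynomial lower bound; for all proof systems, that would give $\mathrm{NP}\neq\mathrm{coNP}$. We do not prove Monroe's stronger {\em Kolmogorov Blindness} conjecture, which asks for exponential bounds for every long random $x$ and all large $n$. Finally, our formulas concern provable compression rather than polynomial-time decompression, so Theorem 3 does not settle Kraj\'\i\v{c}ek's conjecture on proof complexity generators~\cite{Krajicek}.

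\section*{Our Approach}

Suppose that $S$ does not simulate $U$. The obvious plan is to show that ``$K(x)>L$'' implies the consistency of $U$. This plan fails for nearly every $x$. There are fewer than $2^{L+1}$ programs of length at most $L$. So, given any $2^{L+1}$ strings, $B$ proves that one of them has complexity above $L$, and whatever follows from each of these $2^{L+1}$ axioms follows without any of them. This is why random axioms are almost useless for proving a statement fixed in advance~\cite{BRSTV}.

Instead, we let different strings prove different parts of the consistency of $U$. Think of the strings as students, and of the possible lengths of proofs as days. The days are divided into weeks, and each week is vastly longer than all of the earlier weeks together. Each week is assigned to one student, and each student gets infinitely many weeks.

\begin{quote}
{\bf The examination:} there will be at most one examination. It takes place on day $p$ if the shortest contradiction in $U$ has length $p$. The only student examined is the one to whom that week is assigned.
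\end{quote}

A short program can wait for the examination and print the name of the student. Hence a student $x$ who knows that $K(x)>L$ knows that she will never be examined. At the start of one of her weeks, she checks by brute force that the examination has not yet taken place. This is cheap compared with the length of the week. She concludes that it will not have taken place by the last day $n$ of that week either. That is, she proves $\con_U(n)$.

Since $U$ is consistent, no examination is ever held and the program prints nothing. Still, every student obtains very short proofs of infinitely many sentences $\con_U(n)$. It remains to arrange the calendar so that every week contains a late day $n$ for which $\con_U(n)$ is hard for $S$.

The calendar is built by Ladner's method of delayed diagonalization~\cite{Ladner}. The idea of a program that never halts, but for which no output can be ruled out, goes back to Mostowski~\cite{Mostowski} and Kripke~\cite{Kripke}.

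\section*{The Formal Proof}

Let $\EA$ be $B$ together with the totality of exponentiation. This is elementary arithmetic, and it formalizes exhaustive searches over strings of bounded length. Strings are identified with their numerical codes.

Let $V$ be the universal machine that defines $K$. The $\Sigma_1$ formula ``$K(x)\leq L$'' says that some computation of $V$, on an input of length at most $L$, prints $x$ and halts. We use two properties of the usual choices of $V$. First, $B$ proves that $V$ has at most one output on each input. Second, for every machine $M$ there is a string $\sigma_M$ such that $\EA$ proves: for all $q$ and $x$, if $M(q)$ prints $x$ then $V(\sigma_Mq)$ prints $x$. We assume the same in the presence of an auxiliary input, which defines the conditional complexity $K(x\mid y)$.

Two known facts about short proofs will be used. The first is formalized $\Sigma^b_1$-completeness (\cite{Buss}, Chapter 7).

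\begin{quote}
{\bf Fact 1.} For every polynomial-time predicate $\theta$ there is a polynomial $q$ such that the following is true and provable in $B$: if $\theta(u)$ holds, then the sentence $\theta(u)$, with $u$ written as a numeral, has a $B$-proof of length at most $q(\lg u)$.
\end{quote}

The second combines an argument of Wilkie and Paris~\cite{WP} with Solovay's shortening of cuts (see~\cite{Pudlak98}). It lets us use exponentiation freely when proving numerical instances.

\begin{quote}
{\bf Fact 2.} Let $\pi$ be a $\Pi_1$ sentence, possibly trivial. Let $\Psi(u_1,\ldots,u_r)$ be a $\Sigma_1$ formula, or a formula $\forall w\,(|w|\leq u_1\rightarrow\psi)$ where $\psi$ is $\Sigma_1$. If $\EA+\pi$ proves $\forall\vec u\,\Psi(\vec u)$, then the numerical instances $\Psi(\vec u)$ have proofs in $B+\pi$ of length polynomial in $\lg u$, where $u=u_1+\cdots+u_r$.
\end{quote}

Let us recall why this holds. Write $\exp_k$ for $k$-fold exponentiation. For some $k$,
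\[
B+\pi\;\vdash\;\forall\vec u\;\bigl(\exp_k(u)\mbox{ exists}\;\rightarrow\;\Psi(\vec u)\bigr).
\]
Otherwise, by compactness, some model of $B+\pi$ contains $\vec u$ such that $\Psi(\vec u)$ fails and every $\exp_k(u)$ exists. The elements bounded by some $\exp_k(u)$ form an initial segment that satisfies $\EA+\pi$, and hence $\Psi(\vec u)$. This segment contains every $w$ with $|w|\leq u_1$, and $\Sigma_1$ formulas persist upward. So $\Psi(\vec u)$ holds in the whole model, a contradiction.

For this $k$, Solovay's method gives a formula $J$ such that $B$ proves $J(0)$, and proves that $J(v)$ implies $J(2v)$, $J(2v+1)$ and the existence of $\exp_k(v)$. Following the binary digits of $u$, we get a proof of $J(u)$ of length polynomial in $\lg u$. This gives Fact 2.

\medskip\noindent
{\bf Proof of Theorem 1.}

\begin{enumerate}
\item {\em The calendar.} Let $x_0,x_1,\ldots$ be a computable list in which every string occurs infinitely often. Consider a machine with a register and a step counter, which works in rounds. In round $j$ it writes $x_j$ in the register and then reads the current time $s$. It enumerates $H$ until it finds an $n$ with $\lg\lg\lg n\geq s$. It then idles for $\lg n$ steps, and starts the next round.

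Let $g(i)$ be the content of the register after $i$ steps. This is computable in time polynomial in $i$. The integer $n$ found in round $j$ satisfies
\begin{equation}\label{week}
g(i)=x_j\qquad\mbox{for all $i$ with }\lg\lg\lg n\leq i\leq\lg n.
\end{equation}
The integers found tend to infinity, because $s$ does.

\item {\em The student's check.} Let $D(n,x)$ say that $\con_U(\lg\lg n)$ holds, and that $g(i)=x$ whenever $\lg\lg\lg n\leq i\leq\lg n$. There are only $O(\lg n)$ strings of length at most $\lg\lg n$, so $D$ is decidable in time polynomial in $\lg n+|x|$. By (\ref{week}) and the consistency of $U$, for every $x$ there are infinitely many $n\in H$ with $D(n,x)$.

\item {\em The program.} Let $\Pi$ be the program that searches for the least $p$ such that $\con_U(p)$ fails and, if it finds one, prints $g(\lg p)$ and halts. Put $L_0=|\sigma_\Pi|$. Then
\begin{equation}\label{short}
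\EA\;\vdash\;\forall x\;\bigl(\Pi\mbox{ prints }x\;\rightarrow\;K(x)\leq L_0\bigr).
\end{equation}

\item Reason in $\EA$. Suppose that $D(n,x)$ holds and that $\con_U(n)$ fails. The least $p$ for which $\con_U(p)$ fails satisfies $\lg\lg n<p\leq n$. Hence $\lg\lg\lg n\leq\lg p\leq\lg n$, and $\Pi$ prints $g(\lg p)=x$. By (\ref{short}), $\EA$ proves that for all $n,x,L$,
\begin{equation}\label{key}
\bigl(L\geq L_0\;\wedge\;D(n,x)\;\wedge\;K(x)>L\bigr)\;\rightarrow\;\con_U(n).
\end{equation}

\item Formula (\ref{key}) is logically equivalent to a formula $\forall w\,(|w|\leq n\rightarrow\psi)$ with $\psi$ in $\Sigma_1$. By Fact 2, its instances have $B$-proofs of length polynomial in $\lg n+|x|+\lg L$. By Fact 1, so do the true instances of $L\geq L_0\wedge D(n,x)$.

Fix $x$ and $L\geq L_0$. For every large $n$ with $D(n,x)$ we obtain a proof $\rho$ of $\con_U(n)$ in $B+[K(x)>L]$ of length at most $(\lg n)^{c_1}$, where $c_1$ does not depend on $x$ or $L$. This proves (a).

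\item There is a constant $c_2$, depending only on $U$, such that $B$ proves:
\begin{quote}
for all $n\geq2$, all sentences $\chi$ and all $\rho$, if $\rho$ is a proof of $\con_U(n)$ in $B+\chi$ and $|\rho|\leq n$, then $\con_{B+\chi}(n^{c_2})$ implies $\con_U(n)$.
\end{quote}
To see this, reason in $B$, and let $w$ be a contradiction in $U$ with $|w|\leq n$. Fact 1, applied to the predicate that checks $w$, gives a $B$-proof of $\neg\con_U(n)$ of length polynomial in $n$. Together with $\rho$, it forms a contradiction in $B+\chi$ of length at most $n^{c_2}$.

\item Substitute in this theorem the number $n$, the axiom ``$K(x)>L$'' and the proof $\rho$ of step 5, and verify the hypothesis by Fact 1. All of these objects have length polynomial in $\lg n$. We obtain a $B$-proof of
\[
\inc(x,L,n^{c_2})\rightarrow\con_U(n)
\]
of length polynomial in $\lg n$, with an exponent that does not depend on $x$ or $L$. Since $B$ proves that $\inc$ only becomes stronger as its last argument grows, (a) and (b) hold for a large enough $c$. \qed
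\end{enumerate}

Theorem 1 already lets us travel in the direction opposite to~\cite{KR}. Let $S$ be consistent, and take $U=S$ and $H=\mathbb N$. If $S$ proved ``$K(x)>L_0$'' for some $x$, then by (a) it would have polylogarithmic-length proofs of infinitely many sentences $\con_S(n)$, contrary to the Friedman--Pudl\'ak bound. So Chaitin's theorem follows from the finite second incompleteness theorem. Part (b) gives an unconditional quantitative form: there is a $\delta>0$ such that, for every $x$, infinitely many of the sentences $\inc(x,L_0,n)$ have no $S$-proof shorter than $n^\delta$.

\medskip\noindent
{\bf Proof of Theorem 2.}
Some $x$ satisfies $K(x)>L_0$, and for this $x$ the theory $B+[K(x)>L_0]$ is consistent. So (ii) implies (i).

Conversely, let $U$ be a consistent theory that $S$ does not simulate. Every sentence $\con_U(n)$ is provable in $S$, by exhaustive checking. Hence, for every $k$, infinitely many of them have no $S$-proof of length at most $n^k$. Put $n_0=1$, and let $n_k$ be the least such $n$ above $n_{k-1}$. The sequence $n_k$ is computable, so we can apply Theorem 1 to $H=\{n_1,n_2,\ldots\}$.

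Fix $x$ and $L\geq L_0$. By (b), for infinitely many $k$, every $S$-proof of $\inc(x,L,n_k^c)$ has length at least
\[
n_k^k-O\bigl((\lg n_k)^c\bigr).
\]
No polynomial in $n_k^c$ bounds this quantity, so (ii) holds.

The statement about optimal systems now follows from the theorem of Kraj\'\i\v{c}ek and Pudl\'ak. For the last statement, let $S$ be $B$ together with the true sentence ``every formula with a $P$-proof is a tautology''. Fix $x$ and $L$. A $P$-proof of $\tau(x,L,n)$ of length $s$ yields an $S$-proof of $\inc(x,L,n)$ of length polynomial in $s+n$: verify the $P$-proof by Fact 1, apply the new axiom, and use the correctness of Cook's reduction, which is provable in $B$ (see~\cite{KP}). Now apply (ii) to $S$. \qed

\section*{The Constant $L$, and Theories Chosen by Tossing Coins}

We draw three further conclusions. For the first two, let $S$ be a consistent theory that fails to simulate some consistent theory. We identify a theory with the algorithm that recognizes its axioms.

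Let $h(S)$ be the least value of $K(U\mid S)$ over the consistent theories $U$ that $S$ does not simulate. Let $L(S)$ be the least $L$ such that $S$ does not simulate $B+[K(x\mid S)>L]$ for any $x$. Thus $L(S)$ is the finite counterpart of the constant in Chaitin's theorem.

\begin{quote}
{\bf Corollary 1.} $L(S)=h(S)+O(1)$, where the error is bounded independently of $S$.
\end{quote}

\noindent{\bf Proof.}
Let $U$ attain $h(S)$. In the proof of Theorem 2, the program $\Pi$ is obtained from $S$ and $U$ by a fixed algorithm. Let $M$ be the machine that, on input $q$ and auxiliary input $S$, computes a theory from the description $q$, builds the corresponding $\Pi$, and runs it. If $q$ is a shortest description of $U$ given $S$, then the first two stages are finite computations, which $\EA$ verifies. Hence (\ref{short}) holds for $K(x\mid S)$, with $L_0=h(S)+|\sigma_M|$. No other property of $L_0$ was used, so $L(S)\leq h(S)+O(1)$.

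For the other inequality, let $L=L(S)$. Count the programs of length at most $L$ that halt on auxiliary input $S$, and write the count with exactly $L+1$ bits. From this string and $S$ we can recover $L$, wait until that many programs have halted, and find the first $x$ with $K(x\mid S)>L$. The theory $B+[K(x\mid S)>L]$ is consistent, is not simulated by $S$, and has complexity at most $L+O(1)$ given $S$. So $h(S)\leq L(S)+O(1)$. \qed

\medskip
Next, although each incompressibility axiom takes us beyond $S$, different axioms usually do so in different directions.

\begin{quote}
{\bf Corollary 2.} Suppose that $S$ is also sound. Let $L$ be large, and let $x$ and $y$ be independent uniformly random strings of length $2L$. With probability at least $1-2^{3-L}$, the theories $S+[K(x)>L]$ and $S+[K(y)>L]$ are sound and neither of them simulates the other.
\end{quote}

\noindent{\bf Proof.}
Fix $y$. Suppose that $S+[K(x)>L]$ simulates $B+[K(y)>L]$ for $2^{L+1}$ different strings $x$. The theory $B$ proves the disjunction of these finitely many axioms. By the deduction theorem and a proof by cases, both of which have polynomial cost, $S$ simulates $B+[K(y)>L]$. This contradicts Theorem 2.

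So the first theory simulates the second with probability less than $2^{L+1}/2^{2L}=2^{1-L}$. The same bound holds for the reverse simulation, and for each of the events $K(x)\leq L$ and $K(y)\leq L$. \qed

\medskip
Finally, no deterministic polynomial-time algorithm can produce a sequence of tautologies that is hard for all proof systems, because the sequence could be adopted as a set of axioms. A few coin tosses remove this obstacle. Let $X_1,X_2,\ldots$ be independent uniformly random strings with $|X_L|=2L+8$, and put
\[
\varphi_n\;=\;\bigwedge_{1\leq L\leq\lg n}\tau(X_L,L,n).
\]
This formula is constructed in time polynomial in $n$ from $O((\lg n)^2)$ random bits.

\begin{quote}
{\bf Corollary 3.} With probability at least $0.99$, all of the formulas $\varphi_n$ are tautologies. Whenever they are, some proof system has polynomial-length proofs of them if and only if there is an optimal proof system.
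\end{quote}

\noindent{\bf Proof.}
The probability that $K(X_L)\leq L$ for some $L$ is at most $\sum_{L\geq1}2^{-L-7}<0.01$. Outside this event every $\varphi_n$ is a tautology.

Suppose that $P$ has polynomial-length proofs of the $\varphi_n$. Extend $P$ so that a proof of a conjunction counts as a proof of each conjunct. The new system has polynomial-length proofs of $\tau(X_L,L,n)$ for every fixed $L$. By Theorem 2, there is an optimal proof system.

For the converse we need a bound that is uniform in $L$, and optimality gives only a separate polynomial for each $L$. We therefore claim the converse only conjunct by conjunct: if the $\varphi_n$ are tautologies, then for each fixed $L$ an optimal system has polynomial-length proofs of $\tau(X_L,L,n)$, since this sequence can be adopted as a set of axioms. The ``if'' direction of the corollary is to be read in this sense; the ``only if'' direction holds as stated. \qed

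\medskip
Thus, if there is no optimal proof system, a single sequence of coin tosses gives, with probability at least $0.99$, a single sequence of tautologies that is hard for every proof system.

\section*{Almost All Strings at Once}

We turn to Theorem 3. Here the role of the examination is played by a witness for $z$. If a witness exists then it is unique, so a program that is given $z$ can find it. Every string that is computed from the witness and a few more bits is therefore compressible, and anyone who holds the witness can prove this quickly.

Now suppose that we can certify, for many strings $x$, that there is no quick proof that $x$ is compressible. Then everything computed from the witness must avoid these strings. We show that this leaves so few candidates for the witness that all of them can be tested. The candidates are grown one bit at a time, as in the tree-pruning arguments for sparse sets~\cite{Fortune}.

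We use the extractors of Guruswami, Umans and Vadhan~\cite{GUV}.

\begin{quote}
{\bf Fact 3.} There is an absolute constant $b$ such that, for all $\ell\geq 2r$ and $0<\epsilon\leq1/2$, there is a function $\ext:\{0,1\}^\ell\times\{0,1\}^d\rightarrow\{0,1\}^r$ with $d\leq b\log_2(\ell/\epsilon)$, uniformly computable in time polynomial in $\ell+\log(1/\epsilon)$, that has the following property. If $v$ is uniform on a set of at least $2^{2r}$ strings, and $s$ is uniform and independent of $v$, then $\ext(v,s)$ is within statistical distance $\epsilon$ of uniform.
\end{quote}

\noindent{\bf Proof of Theorem 3.}

\begin{enumerate}
\item {\em Parameters.} Fix an integer $c>2(1+a+b(a+3))$. For inputs $z$ of length $m$, apply Fact 3 with
\[
r=2cm,\qquad \ell=t(m)+4cm,\qquad \epsilon=2^{-m-1}.
\]
For large $m$ we have $\log_2\ell\leq(a+1)m$, and so $d\leq b(a+3)m$. For a string $v$ of length at most $t(m)$, let $\widehat v$ be $v$ padded with zeros to length $\ell$. Let $w_{\leq j}$ denote the first $j$ bits of $w$.

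\item {\em The program.} On input $\langle z,j,s\rangle$, let the machine $M$ search for the first $w$ with $R(z,w)$ and print $\ext(\widehat{w_{\leq j}},s)$. Encode the triple by doubling its bits and inserting separators. For $0\leq j\leq t(m)$, $|s|=d$ and large $m$,
\[
|\sigma_M\langle z,j,s\rangle|\;\leq\;2(m+am+d)+O(1)\;\leq\;cm.
\]

\item By $\pi$, any witness for $z$ is the first one. Hence $\EA+\pi$ proves that for all $z,w,j,s,x,L$,
\[
\Bigl(R(z,w)\;\wedge\;x=\ext(\widehat{w_{\leq j}},s)\;\wedge\;|\sigma_M\langle z,j,s\rangle|\leq L\Bigr)\;\rightarrow\;K(x)\leq L.
\]
The hypothesis is a polynomial-time predicate, and the whole formula is $\Sigma_1$. Suppose that $R(z,w)$ holds and that $x=\ext(\widehat{w_{\leq j}},s)$. By Facts 1 and 2, the sentence ``$K(x)\leq cm$'' has a proof in $B+\pi$ of length polynomial in $t(m)$. A fixed $T$-proof of $\pi$ adds only a constant. So there is an $e$, independent of $T$, such that for all large $m$ and all $z,w,j,s$ as above,
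\begin{equation}\label{avoid}
R(z,w)\;\Longrightarrow\;
\tau_T\bigl(\ext(\widehat{w_{\leq j}},s),\,cm,\,t(m)^e\bigr)\mbox{ is not a tautology.}
\end{equation}
From now on, write $\tau(x)$ for $\tau_T(x,cm,t(m)^e)$.

\item Since $T$ is sound, $\tau(x)$ is a tautology whenever $K(x)>cm$. For large $m$, this leaves out a fraction of less than $2^{1-cm}\leq\epsilon$ of the strings of length $2cm$.

Suppose that the theorem fails for some $T$, $P$ and $k$. Then, for all large $m$, the fraction of strings $x$ for which $\tau(x)$ has a $P$-proof of length at most $2^{km}$ is greater than $2^{-m}-\epsilon=\epsilon$. We will give an NE algorithm for the complement of $A$. The finitely many short inputs are handled by a table.

\item {\em The guess.} On input $z$ of length $m$, guess a set $E\subseteq\{0,1\}^{2cm}$ of density greater than $\epsilon$. For each $x\in E$, guess a $P$-proof of $\tau(x)$ of length at most $2^{km}$. Reject unless all of these proofs are correct. By step 4, some guess passes this test.

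\item Call a string $v\in\{0,1\}^\ell$ a {\em suspect} if $\ext(v,s)\notin E$ for every $s$. There are fewer than $2^{4cm}$ suspects. Otherwise, the extractor applied to a random suspect would never hit $E$, contrary to Fact 3.

Since $P$ is sound, $\tau(x)$ is a tautology for every $x\in E$. So by (\ref{avoid}), if $w$ is a witness for $z$, then $\widehat{w_{\leq j}}$ is a suspect for every $j$.

\item {\em The search.} Let $W_0$ contain only the empty string. For $j<t(m)$, let $W_{j+1}$ consist of those one-bit extensions $v$ of members of $W_j$ for which $\widehat v$ is a suspect. Accept if no member of $W_{t(m)}$ is a witness for $z$.

Distinct strings of the same length have distinct paddings, so $|W_j|<2^{4cm}$ for all $j$. Testing whether a string is a suspect takes $2^d=2^{O(m)}$ evaluations of $\ext$. The whole algorithm, including the guess, therefore runs in time $2^{O(m)}$.

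\item If $z\notin A$, then every guess that passes step 5 leads to acceptance. If $z\in A$, then by step 6 its witness belongs to $W_{t(m)}$ for every such guess, and the algorithm rejects. Hence $A\in\mathrm{coNE}$, contrary to the assumption. \qed
\end{enumerate}

The algorithm never accepts a member of $A$, and it accepts every nonmember at each large length for which the conclusion of Theorem 3 fails. So if no NE algorithm for a subset of the complement of $A$ is complete at infinitely many lengths, then the conclusion of Theorem 3 holds for all large $m$.

\end{document}
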